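# Hyperbolic virtual links beyond the alternating case, and monotonicity of the least volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams et al. proved that prime non-classical alternating virtual links are tg-hyperbolic. We replace "alternating" by a much weaker condition: no face has exactly two non-alternating sides. For such a diagram, if it is cellular and weakly prime, the only obstruction to hyperbolicity is a component that is always over or always under. We also prove their conjecture that the least volume of a genus $g$ virtual link increases with $g$, and we determine this volume up to a bounded error.

## 1. Introduction

Let $S$ be a closed connected orientable surface of genus $g\ge1$. A link $L\subset S\times I$ is *tg-hyperbolic* if its exterior, with boundary tori removed, has a complete finite-volume hyperbolic metric with totally geodesic boundary. The associated virtual link then has genus $g$ [1, Theorem 1.2]. Let $V_{\min}(g)$ be the least volume of a tg-hyperbolic virtual link of genus $g$. Write $v_8=3.66386\ldots$ and $v_3=1.01494\ldots$ for the volumes of the regular ideal octahedron and tetrahedron.

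A diagram on $S$ is *cellular* if its faces are open discs. It is *weakly prime* if no disc whose boundary meets the diagram twice contains a crossing. An edge is *non-alternating* if its two ends are both over or both under. Sides of a face are counted with multiplicity.

### Previous results

The main theorem of [1] says, in positive genus, that prime alternating virtual links are tg-hyperbolic. Its diagrammatic form is the following, which we use as an input.

**Theorem 0** ([2]; see also [3, 4]). *A link with a cellular, weakly prime, alternating diagram on $S$ is tg-hyperbolic.*

This has been extended to alternating links in other manifolds [3], on surfaces with boundary [5], and with augmenting circles [6]. Known non-alternating families include the 1-virtual alternating links and generalized Kishino knots [1], certain composites [7], and weaves in the thickened torus [8]. Lifts of filling curves to Seifert fibred spaces are treated in [9]. I was unable to consult the very recent preprint arXiv:2612.02181 on "raccoon diagrams" and make no comparison with it.

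For volumes, [1] gives, for $g\ge2$,
$$(2g-2)v_8<V_{\min}(g)\le(4g-2)v_8 .$$
The lower bound is Miyamoto's [10]. His refinement for compact boundary is still below $(2g-1)v_8$. It is also shown in [1] that $V_{\min}(0)<V_{\min}(1)<V_{\min}(2)$ and that $V_{\min}(g)<V_{\min}(q)$ for $q\ge2g$. Conjecture 2 of [1] is that $V_{\min}$ is increasing. I know of no later progress on it.

### New results

**Theorem A.** *Let $D$ be a cellular, weakly prime diagram of $L$ on $S$. Suppose there is a set $C$ of edges, containing all non-alternating edges, such that every face has either no side in $C$ or at least four. Suppose also that one of the following holds:*

*(a) whenever a face has exactly four sides in $C$, these four are non-alternating;*

*(b) $L$ is a knot.*

*Then $L$ is tg-hyperbolic if and only if no component is over at all its crossings or under at all its crossings.*

Every face has an even number of non-alternating sides. Taking $C$ to be the set of non-alternating edges gives:

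**Corollary.** *If no face of a cellular, weakly prime diagram on $S$ has exactly two non-alternating sides, then the link is tg-hyperbolic if and only if no component is always over or always under.*

Theorem 0 is the case with no non-alternating edges. In a 1-virtual alternating diagram, one face has four non-alternating sides and the others have none. The generalized Kishino knots fall under (b), with $C$ the set of all edges. The excluded faces cannot simply be allowed: changing one crossing of the virtual trefoil gives a trivial knot.

**Theorem B.** *For every $g\ge2$,*
$$\Big(2g-\frac7{20}-\frac4{2g-1}\Big)v_8+2\sqrt3-3\ \le\ V_{\min}(g)\ \le\ (2g-1)v_8+10v_3-\frac{3\pi^2}{4g+2}.$$
*Consequently $V_{\min}(g)=2v_8\,g+O(1)$, and $V_{\min}(g)<V_{\min}(g+1)$ for all $g\ge0$.*

The lower bound rests on a refinement of Miyamoto's inequality. A *return path* is a geodesic segment perpendicular to the boundary at both ends.

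**Theorem C.** *Let $M$ be an orientable finite-volume hyperbolic 3-manifold with nonempty compact geodesic boundary. Summing over unoriented return paths,*
$$\operatorname{vol}M\ \ge\ \frac{v_8}{2}|\chi(\partial M)|+\sum_\gamma\max\{0,\ v_8-\pi\,\mathrm{length}(\gamma)\}.$$
*If $M$ has a cusp, $2\sqrt3-3$ may be added to the right side.*

## 2. Proof of Theorem A

Let $M$ be the exterior of $L$, and put $T=S\times\{1\}$ and $B=S\times\{0\}$. A component that is always over can be lifted to a simple curve next to $T$. It then gives an essential annulus or sphere. The same holds for a component that is always under.

Assume from now on that there is no such component. By Theorem 0 we may assume $C\neq\emptyset$. We cut $M$ into alternating pieces and rule out essential surfaces by a combinatorial Gauss–Bonnet argument, in the spirit of [3].

### 2.1 Pieces

The cellulation of $S$ dual to $D$ has one square for each crossing. Let $\Gamma$ be the subgraph formed by the edges dual to $C$. Its vertices have valence at least four. We use the following terms.

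- An *axis* is $f\times I$, for a vertex $f$ of $\Gamma$.
- A *wall* is the once-punctured square $(w\times I)\cap M$, for an edge $w$ of $\Gamma$.
- A *block* is a component $\Sigma$ of $S$ cut along $\Gamma$. Its boundary edges are its *sides*. It carries a connected alternating tangle.
- A *piece* is the exterior of this tangle in $\Sigma\times I$.

**Lemma 1.** *Let $\Sigma$ be a block or $S$. The 1-skeleton of its universal cover $\tilde\Sigma$ is simple and bipartite, and each square has four distinct vertices.*

*Proof.* It is bipartite because all 2-cells are squares. Suppose two edges bound a disc $\Delta$. A nontrivial deck transformation $\phi$ cannot preserve their pair of endpoints, since the deck group is torsion-free and acts freely. So $\partial\Delta$ and $\phi\partial\Delta$ meet in at most one point. The two discs are not nested, by Brouwer's theorem, so their interiors are disjoint. Thus the interior of $\Delta$ embeds in $S$, and a slightly smaller disc contradicts weak primeness.

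If opposite vertices of a square coincided, simplicity would glue its sides in pairs to form a sphere. ∎

A disc block has an even number of sides, because strands have two ends. By Lemma 1 it has at least four. So for every block, each component of $\partial\tilde\Sigma$ is a line or an even cycle of length at least four.

The non-alternating edges form a mod 2 cocycle on the cellulation $D$. This defines a possibly disconnected double cover $\hat S\to S$. Its crossings are labelled $\pm$, and the label changes exactly along lifts of non-alternating edges. Switch all crossings labelled $-$. The resulting diagram is alternating and cellular. It is weakly prime by Lemma 1, because a disc lifts to $\tilde S$.

Let $\hat M$ be the exterior of the resulting link. **By Theorem 0, each component of $\hat M$ is tg-hyperbolic.** The lifted walls cut $\hat M$ into the pieces of $M$ and their mirror images. We will use this observation repeatedly:

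> $(*)$ If a compact region of $\hat S\times I$ has frontier in $\operatorname{int}\Sigma\times I$ and misses the top or misses the bottom, then it lies in $\Sigma\times I$.

Indeed, a vertical arc over a point outside $\operatorname{int}\Sigma$ misses the frontier and has an endpoint outside the region.

Now let $\Sigma$ be a block or a component of $\hat S$. Let $\tilde P$ be the exterior of the lifted tangle in $\tilde\Sigma\times I$. Use its simply connected top as base point. For an edge $w$ of $\tilde\Sigma$, let $\mu_w$ be the Wirtinger meridian of the strand crossing $w$. After orienting the tangle, there is a homomorphism $\mathrm{lk}:\pi_1\tilde P\to\mathbb Z$ sending every $\mu_w$ to $1$.

**Lemma 2.**

1. *Vertical arcs over distinct vertices of $\tilde\Sigma$ are not properly homotopic with ends kept on the top and bottom.*
2. *If $w\ne w'$ and $\mu_w=\mu_{w'}^{\pm1}$, then $w,w'$ are the two opposite sides of a square crossed by its overstrand.*
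3. *If $\Sigma$ is a block and $w,w'$ are adjacent sides of $\tilde\Sigma$, then $\mu_w,\mu_{w'}$ do not commute and $(\mu_w\mu_{w'}^{\pm1})^2\ne1$.*

*The same holds with base point at the bottom and "understrand" in (2).*

*Proof.* We use the classical nonpositive curvature of Dehn complexes of alternating diagrams; see [11, II.5].

The Dehn presentation describes the fundamental groupoid of $\tilde P$, based at top and bottom, by a square complex $X$. It has two vertices, one edge for each vertex of $\tilde\Sigma$, and one square for each crossing. The link of the bottom vertex has an edge for each side of a square crossed by its overstrand. The link of the top vertex has one for each side crossed by the understrand.

Since the tangle alternates, both links are subgraphs of the 1-skeleton of $\tilde\Sigma$. They have girth at least four by Lemma 1, so $\tilde X$ is CAT(0). Hence $\tilde X$ has no double edges, which gives (1), and each of its 4-cycles bounds a square.

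If $w$ has endpoints $f_1,f_2$, then $\mu_w^{\pm1}=f_1f_2^{-1}$. So the relation in (2) gives a closed path of length four in $\tilde X$. It cannot backtrack, as $w,w'$ have different pairs of endpoints. It therefore bounds a square, which gives (2).

For (3), map the relation to $\pi_1\hat M$. This Kleinian group is torsion-free. Commuting meridians lie in one cusp subgroup, so they agree up to inversion. Either relation therefore gives $\mu_w=\mu_{w'}^{\pm1}$ over the universal cover of $\hat S$. There $w,w'$ are distinct edges with a common vertex, contradicting (2) and Lemma 1. ∎

### 2.2 Surfaces in minimal position

We consider three kinds of surface $F$:

- an essential sphere in $M$;
- a disc in $\hat M$ whose boundary lies in the interior of a piece;
- once $M$ is known to be irreducible, an essential torus in $M$, or an essential annulus with boundary in $T\cup B$.

Minimize lexicographically the number of points of $F$ on axes, the number of points of $\partial F$ on walls, and the number of circles of $F$ in walls. The minimum is taken over all essential spheres, over all discs with the given boundary, or over the isotopy class, respectively.

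Then every circle in a wall encloses the puncture. Also, no arc in a wall cuts off an unpunctured disc containing at most one corner. If such an arc ends on an axis, pushing $F$ across the disc lowers the first count. In the remaining cases the usual innermost or outermost disc exchange applies. So each arc in a wall is one of the following:

- a *hook*, which cuts off the puncture together with at most one corner;
- *horizontal*, joining the two vertical sides above or below the puncture;
- *vertical*, joining top to bottom, and parallel in the wall to exactly one vertical side.

Moreover, no arc of $\partial F$ in a block is homotopic into a single side, since removing the bigon would lower the second count.

The walls cut $F$ into *cells*. Let $k(Q)$ be the number of corners of the cell $Q$. Corners lie on axes or on $\partial F$. Since all valences are at least four,
$$\chi(F)\le\sum_Q\big(\chi(Q)-k(Q)/4\big),\tag{1}$$
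with equality only if every axis met by $F$ has valence four.

A disc cell that misses $B$ lifts to $\tilde P$ and gives a relation, once each corner is joined to the top along its axis. A hook over $w$ reads $\mu_w^{\pm1}$. A horizontal arc reads $1$ if it is above the puncture and $\mu_w^{\pm1}$ if it is below. Arcs meeting at an axis lie over adjacent sides of $\tilde\Sigma$. Applying $\mathrm{lk}$ shows that **every relation contains an even number of meridians**.

**Lemma 3.** *If $F$ meets a wall, then $\chi(F)\le0$. If in addition $\chi(F)=0$, every cell is a quadrilateral or an annulus without corners, and every axis met by $F$ has valence four.*

*Proof.* By (1), it suffices to exclude disc cells with at most three corners. A disc without corners would kill a meridian.

If all corners are on axes, the arcs trace a closed walk through adjacent sides of $\tilde\Sigma$. Such a walk has even length. Length two means two hooks over adjacent sides, contradicting Lemma 2(3).

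Otherwise the cell has an edge on, say, $T$. With two corners it kills a meridian. With three it again has two hooks over adjacent sides. ∎

### 2.3 Spheres and discs

By Lemma 3, a minimal essential sphere lies in a piece. It bounds a ball in $\hat M$, and this ball lies in the piece by $(*)$. So $M$ is irreducible. The surfaces $T$ and $B$ are incompressible, and a compressible link torus would give an essential sphere. So $\partial M$ is incompressible.

Lemma 3 also shows that a curve in the interior of a piece that bounds a disc in $\hat M$ bounds one in the piece.

### 2.4 Annuli with boundary in $T\cup B$

Let $F$ be such an essential annulus. By symmetry, assume it has a boundary component $\delta\subset T$.

Suppose $\delta$ misses the walls. Its cell is an annulus without corners. The other end is not a meridian, since $\delta$ is essential in $S$. So $F$ lies in a piece. It is incompressible in $\hat M$, hence boundary-parallel there. By $(*)$ it is boundary-parallel in $M$, a contradiction.

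So the cells along $\delta$ are quadrilaterals. In each, the edge on $\delta$ joins distinct sides $w,w'$ of $\tilde\Sigma$. Consider the opposite edge.

1. *It lies on $T$.* Both wall arcs are hooks, so $\mu_w=\mu_{w'}^{\pm1}$.
2. *It lies in a wall.* The arcs over $w,w'$ are hooks. By parity the third wall arc reads $1$, so again $\mu_w=\mu_{w'}^{\pm1}$.
3. *It lies on $B$.* Both wall arcs are vertical. By Lemma 2(1) they are parallel to the same axis, at a common corner of $w,w'$.

If case 3 occurs, it occurs all along $\delta$, because the other cases have no vertical arcs. Then $\delta$ circles a single vertex of $\Gamma$ and is null-homotopic, a contradiction.

Otherwise, by Lemma 2(2), each two consecutive walls met by $\delta$ are joined by the overstrand of one crossing. These strands close up to a component that is always over, a contradiction.

### 2.5 Tori

Let $F$ be an essential torus.

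**Case 1: $F$ misses the walls.** By §2.3 it is incompressible in $\hat M$, hence boundary-parallel there. It misses an axis, so it is parallel to a link torus. By $(*)$ the same holds in $M$, a contradiction.

**Case 2: $F$ meets a wall in a circle.** By Lemma 3 and connectedness, every cell is an annulus with two meridional ends. Cap off a cell by meridian discs to get a sphere meeting the link twice. Since $\hat M$ has no essential annulus, this sphere bounds a ball meeting the link in an unknotted arc. The ball lies over the same block by $(*)$.

If both ends of the cell lie over one side, the cell is therefore parallel into that wall, contradicting minimality. So each cell is a tube parallel to a strand. Hence $F$ is boundary-parallel, a contradiction.

**Case 3: all cells are quadrilaterals.** A closed walk of length four through the sides of $\tilde\Sigma$ has one of three forms.

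*The walk $w,w',w,w'$.* All four arcs are hooks. Applying $\mathrm{lk}$ shows that the relation is a commutator or is equivalent to $(\mu_w\mu_{w'}^{-1})^2=1$. Lemma 2(3) excludes both.

*The walk $w,w',w'',w'$ with $w\ne w''$.* Call such a cell a *fold*. It has hooks over $w,w''$ and two horizontal arcs over $w'$. By parity these two arcs are on the same side of the puncture. Apply Lemma 2(2), from the top or bottom accordingly. It shows that $w,w''$ are opposite sides of one square. By Lemma 1, $w'$ is a third side of that square.

*The walk goes once around a four-sided disc block.* All four arcs are horizontal. Call such a cell a *sheet*. By parity, zero, two or four of its arcs are below the punctures. If exactly two are, call the sheet *mixed*. Lemmas 1 and 2(2) then show that the block is a single square, and that the sheet passes between its two strands.

*Suppose there is a fold.* The cell across each of its hooks is another fold. We obtain a chain of folds along a component $K$. All edges of $K$ belong to $C$, and $F$ meets the axes of all faces along one side of $K$, say the left. By Lemma 3, each of these faces has exactly four sides in $C$.

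Under (a), every edge of $K$ is then non-alternating. So $K$ is always over or always under, a contradiction.

Under (b), $C$ contains every edge. The faces on the left of $K$ form an immersed annular strip of quadrilaterals. The other boundary of the strip goes straight through crossings, so it too runs once along $K$. There are two possibilities.

- The strip lies on the right of $K$ along this second boundary. Then every face is a quadrilateral. So $S$ is a flat torus and $K$ projects to a closed geodesic, which has no crossings. This is impossible.
- The strip lies on the left again. Then it has an orientation-preserving involution that exchanges its boundaries and commutes with the immersion. This involution has a fixed point, contradicting local injectivity.

*Suppose all cells are sheets.* Then every block is a four-sided disc and every vertex of $\Gamma$ has valence four. So $\Gamma$ is a square grid on a torus, and the projection $F\to S$ is homotopic to a covering. Its degree is one, since $F$ is connected and embedded in $S\times I$. Thus $F$ separates $T$ from $B$ and has one sheet over each block.

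If no sheet is mixed, all arcs are above the punctures or all are below. Then $\pi_1F$ is conjugate into $\pi_1T$ or $\pi_1B$, so $F$ is boundary-parallel. Hence some sheet is mixed. Then $L$ has components on both sides of $F$, so (a) holds, and every edge of $C$ is non-alternating.

Call a closed straight row of blocks a *line*. The four ends of the tangle in a block alternate between over and under. Along a line, the ends on the walls it crosses are therefore all over or all under. So the lines in one direction are *over-lines*, those in the other are *under-lines*, and every over-line meets every under-line.

The punctures along a line are all above $F$ or all below it. Call the line *high* or *low* accordingly. Where a high line meets a low line the sheet is mixed, so the block is one crossing and the high line is the over-line.

Take a mixed sheet. If every under-line is low, the high line through this sheet is a component that is always over. Otherwise some under-line is high. Then every over-line is high, and the low line through the sheet is a component that is always under. Both are contradictions.

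### 2.6 Remaining annuli

Suppose an essential annulus joins a link torus to $T$. The frontier of a neighbourhood of the annulus and that torus is an incompressible annulus with both ends on $T$. One side of it contains the link torus and the other contains $B$. So it is essential, contrary to §2.4. The same holds for $B$.

Suppose an essential annulus has both ends on link tori. As $M$ is irreducible and atoroidal, it is then Seifert fibred [12, Lemma 1.16]. So it contains an essential annulus from $T$ to $B$, again contrary to §2.4.

Thus $M$ has no essential sphere, disc, annulus or torus. By Thurston's hyperbolization theorem it is tg-hyperbolic. ∎

## 3. Short return paths and volume

Let $M$ be as in Theorem C. As in [10], we divide $M$ according to the nearest boundary component. We then apply Gauss–Bonnet at each distance from the boundary.

For a return path $\gamma$, let $r_\gamma$ be half its length and put $\tau_\gamma=\tanh r_\gamma$. Its two ends are its *feet*. Set $t_*=1/\sqrt3$ and $h_*=\operatorname{artanh}t_*$.

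Fix a component $Y$ of $\partial M$, and a plane $\Pi_0$ covering it in the boundary of $\tilde M\subset\mathbb H^3$. Each other boundary plane $\Pi_j$ determines a return path, with foot $x_j\in\Pi_0$. The normal at $x\in\Pi_0$ meets the bisector of $\Pi_0$ and $\Pi_j$ at the height $h$ given by $\tanh h=\tau_j\cosh d(x,x_j)$. Define discs
$$D_j(t)=\{x\in\Pi_0:\ \tau_j\cosh d(x,x_j)\le t\}.$$

Let $E_t\subset Y$ be the complement of their images, and let $e(t)$ be its area. Let $k(t)$ be the number of feet on $Y$ with $\tau\le t$. A nonempty $D_j(t)$ has area $2\pi(t/\tau_j-1)$, so $e$ is Lipschitz on $[0,t_*]$.

Let $U_Y$ be the set of points within $h_*$ of $\partial M$ whose nearest boundary component is $Y$. Put $\Phi=e-te'$. Normal coordinates and integration by parts give
$$\operatorname{vol}U_Y=\int_0^{t_*}\frac{e\,dt}{(1-t^2)^2}=\frac12\int_0^{t_*}\frac{\Phi\,dt}{1-t^2}+\frac{t_*e(t_*)}{2(1-t_*^2)}.\tag{2}$$

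Define $\omega(t)=2\pi$ for $t\le\frac12$, and $\omega(t)=2\pi-12\arccos\frac1{2t}$ for $\frac12\le t\le t_*$. Then $\omega\ge0$ and $\omega(t_*)=0$.

**Lemma 4.** *For $t<\frac12$ the discs $D_j(t)$ are disjoint. For all but finitely many $t<t_*$,*
$$\Phi(t)\ge\big(|\chi(Y)|+k(t)\big)\,\omega(t).$$

*Proof.* Look from the point at height $\operatorname{artanh}t$ over $x$. Consider the half-spaces complementary to $\tilde M$ bounded by $\Pi_0$ and by those $\Pi_j$ with $x\in D_j(t)$. Their ideal boundaries appear as disjoint spherical caps of radius at least $\arccos t$. The centres of these caps are unit vectors with
$$\langle n_i,n_j\rangle\le-\kappa\quad(i\ne j),\qquad\kappa=1-2t^2>\tfrac13 .$$

Since $|\sum n_i|^2\ge0$, there are at most three such vectors, and at most two if $t<\frac12$. So no three discs meet, and no two meet if $t<\frac12$. Also, no disc contains the centre of another nonempty disc. Indeed, over $x_j$ we have $n_j=-n_0$, which leaves no room for a third vector.

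Discard the finitely many $t$ at which a disc appears or two discs are tangent. Let $c$ be the number of corners of $E_t$. Each overlap of two discs gives two corners, so
$$|\chi(Y)|+k(t)=c/2-\chi(E_t).$$

A disc of radius $R$ grows at speed $\coth R/t$, and its boundary has curvature $\coth R$. Hence $-te'$ is the total absolute geodesic curvature of the arcs of $\partial E_t$. Writing $\theta$ for the interior angles of $E_t$, Gauss–Bonnet gives
$$\Phi=\sum(\pi-\theta)-2\pi\chi(E_t)=2\pi\big(|\chi(Y)|+k(t)\big)-\sum\theta .$$

The boundary arcs are concave, so Gauss–Bonnet also shows that each disc component of $E_t$ has at least three corners. Thus $3\chi(E_t)\le c$, and so $c\le6(|\chi(Y)|+k(t))$.

At a corner on $\partial D_i\cap\partial D_j$, the angle $\pi-\theta$ is the angle between the projections of $n_i,n_j$ to $n_0^\perp$. Therefore
$$\cos\theta\ge\frac{\kappa+\kappa^2}{1-\kappa^2}=\frac1{2t^2}-1 .$$
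This says $\theta\le2\arccos\frac1{2t}$, and the lemma follows. ∎

We need two integrals:
$$\int_{1/2}^{t_*}\frac{\omega\,dt}{t^2}=4\pi-12,\qquad\int_0^{t_*}\frac{\omega\,dt}{1-t^2}=v_8 .\tag{3}$$
The first is elementary. For the second, integrate by parts and put $t=1/(2\cos\psi)$. This gives
$$6\int_0^{\pi/6}\log\frac{\tan(3\psi/2)}{\tan(\psi/2)}\,d\psi=4G=v_8,$$
where $G$ is Catalan's constant. Here we use the classical values $\int_0^{\pi/4}\log\tan=-G$ and $\int_0^{\pi/12}\log\tan=-2G/3$.

**Lemma 5.** *If $M$ has a cusp, the points farther than $h_*$ from $\partial M$ have volume at least $2\sqrt3-3$.*

*Proof.* Put the cusp at $\infty$ in the upper half-space. The boundary planes are hemispheres over disjoint discs. Scale so that the largest radius is $1$. The cusp lattice has no nonzero vector shorter than $2$, so its coarea is at least $2\sqrt3$.

The horoball above height $\exp h_*$ is farther than $h_*$ from all boundary planes, and $\exp(2h_*)=2+\sqrt3$. If its quotient by the lattice embeds in $M$, the image has volume at least $\sqrt3/(2+\sqrt3)=2\sqrt3-3$. Otherwise the image contains a maximal cusp of the double of $M$. A maximal cusp has volume at least $\sqrt3/2$ by [13]. ∎

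*Proof of Theorem C.* Insert Lemma 4 into (2). By (3), the term $|\chi(Y)|$ contributes $\frac12v_8|\chi(Y)|$. Since $0\le\omega\le2\pi$, each foot contributes at least $\frac12\max\{0,v_8-2\pi r\}$. Sum over $Y$ and apply Lemma 5. ∎

For Theorem B we also keep part of the remainder. Call $\gamma$ *short* if $\tau_\gamma\le\frac12$, and in that case put
$$z_\gamma=\frac{\pi}{6\tau_\gamma}-1>0 .$$
Let $m_Y=|\chi(Y)|-\sum z_\gamma$, where the sum is over the feet on $Y$ of short paths.

**Lemma 6.** *We have $m_Y\ge0$. Summing over the same feet,*
$$\operatorname{vol}U_Y\ge\frac{v_8}2\Big(|\chi(Y)|+\sum\frac{z_\gamma}{1+z_\gamma}+m_Y\Big).$$

*Proof.* Put $a=|\chi(Y)|+k(\frac12)$. On $[\frac12,t_*]$ let $\Psi=\Phi-a\omega$. By Lemma 4, $\Psi\ge0$ and $e(\frac12)=2\pi a-\pi\sum1/\tau_\gamma$. Integrating $(e/t)'=-\Phi/t^2$ and using (3) gives
$$\int_{1/2}^{t_*}\frac{\Psi\,dt}{t^2}+\frac{e(t_*)}{t_*}=12a-2\pi\sum\frac1{\tau_\gamma}=12m_Y .$$
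So $m_Y\ge0$. For $t\ge\frac12$ we have $1/(1-t^2)\ge1/(3t^2)$. Hence (2) gives
$$\operatorname{vol}U_Y\ge\tfrac12v_8|\chi(Y)|+\tfrac12\sum(v_8-2\pi r_\gamma)+2m_Y .$$
For a short path, convexity gives $r_\gamma\le\tau_\gamma\log3$. Since $2\pi\log3<6.91<6v_8/\pi$, we get $v_8-2\pi r_\gamma\ge v_8z_\gamma/(1+z_\gamma)$. Finally, $2>v_8/2$. ∎

## 4. The lower bound in Theorem B

Suppose $M$ has a cusp and exactly two geodesic boundary components $T,B$, both of genus $g\ge2$. Put $N=2g-1$ and $z_0=(m_T+m_B)/2\ge0$. Sums now run over short paths, so
$$z_0+\sum z_\gamma=N-1 .$$
Lemmas 5 and 6 give
$$\operatorname{vol}M\ge(2g-2+J)v_8+2\sqrt3-3,\qquad J=z_0+\sum\frac{z_\gamma}{1+z_\gamma}.$$
It suffices to prove
$$J\ge2-\frac7{20}-\frac4N .\tag{4}$$

If every $z_\gamma\le g-1$, then $J\ge(2g-2)/g\ge2-4/N$, and we are done.

Otherwise some path $\gamma_1$ has $z_1>g-1$. Since $m_T,m_B\ge0$, it joins $T$ to $B$. Put $z=N-1-z_1$, so $0\le z<N/2$. Subadditivity of $x/(1+x)$ gives
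$$J\ge2-\frac1{N-z}-\frac1{1+z}.\tag{5}$$

We claim that
$$z(z+2)^2\ge\pi^2N/18 .\tag{6}$$
The proof uses a hexagon and disc-packing comparison of the kind introduced by Kojima and Miyamoto [14].

A short path from $B$ to $B$ has two feet on $B$, so $m_B\ge0$ forces $z_\gamma\le z/2$. Hence every return path from $B$ to $B$ satisfies
$$\tau_\gamma\ge\sigma:=\min\Big\{\frac12,\ \frac{\pi}{3(z+2)}\Big\}.$$
Put $\rho=(1-\sigma^2)^{-1/2}$, so $\rho^2\le4/3$.

Let $R$ be the injectivity radius of $T$ at the foot of $\gamma_1$. Take two lifts of $\gamma_1$ whose feet are $2R$ apart on one plane over $T$. They end on distinct planes over $B$, at some distance $2r'$. The right-angled hexagon formula gives
$$\sinh(2r_1)\sinh R=\cosh r'\ge\rho .$$

By Bavard [15], an embedded disc of radius $R$ in a closed orientable hyperbolic surface of genus $g$ satisfies $\cosh R\le1/\big(2\sin\frac{\pi}{12g-6}\big)$. We also have $\coth^2r\le4/\sinh^2(2r)+2$ and $\csc^2x\le x^{-2}+1$ for $0<x\le\pi/2$. Therefore
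$$\rho^2\coth^2r_1\le4\sinh^2R+\tfrac83\le\csc^2\tfrac{\pi}{6N}-\tfrac43\le(6N/\pi)^2 .$$
It follows that
$$N-z=\tfrac\pi6\coth r_1\le N\sqrt{1-\sigma^2}\le N(1-\sigma^2/2),$$
so $z\ge N\sigma^2/2$. If $\sigma=\frac12$, then $z\ge\frac38$, which contradicts the definition of $\sigma$. Hence $\sigma=\pi/(3(z+2))$, and (6) follows.

Now we deduce (4) from (5). If $z\ge N/3$, then
$$\frac1{N-z}+\frac1{1+z}\le\frac5N\le\frac4N+\frac13,$$
which suffices.

If $z<N/3$, then $1/(N-z)\le3/(2N)$. It remains to show $\frac1{1+z}-\frac7{20}\le\frac5{2N}$. This is trivial for $z\ge13/7$. For smaller $z$, use (6) and the identity
$$27(1+z)-z(z+2)^2(13-7z)=(z-1)^2(7z^2+29z+27)\ge0 .$$
They give
$$N\Big(\frac1{1+z}-\frac7{20}\Big)=\frac{N(13-7z)}{20(1+z)}\le\frac{18}{\pi^2}\cdot\frac{27}{20}<\frac52 .$$
This proves (4), and with it the lower bound. ∎

## 5. Knots of small volume

### 5.1 The diagrams

Fix $g\ge2$ and put $n=2g-1$. We construct a knot diagram with one face, which passes $n$ overcrossings and then $n$ undercrossings.

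For $n=3$, take the Gauss word $O_1O_2O_3U_1U_3U_2$. At each crossing let the overstrand point east and the understrand north. Number the edges $e_0,\dots,e_5$ along the knot, with $e_0$ ending at $O_1$. Turning left at every crossing traces
$$e_0\,e_4\,\bar e_2\,\bar e_5\,e_3\,\bar e_0\,e_2\,e_5\,\bar e_1\,\bar e_3\,\bar e_4\,e_1 .$$
This uses all twelve directed edges, so there is one face.

To increase $n$ by two, insert $O_xO_yU_xU_y$, with the same convention, between the last $O$ and the first $U$. One edge $d$ becomes five edges $d_0,\dots,d_4$. In the face boundary, $d$ is replaced by $d_0d_3\bar d_1\bar d_2\bar d_3d_1d_4$ and $\bar d$ by $\bar d_4d_2\bar d_0$. So there is still one face.

The supporting surface has Euler characteristic $1-n$, and hence genus $g$. Call the knot $K_g$.

### 5.2 A triangulation

Put a bivalent vertex on each of the two alternating edges. These vertices divide the knot into an over-arc and an under-arc. The dual cellulation now has one vertex, $n$ squares and two bigons.

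Regard the top, the bottom and the knot as ideal vertices $T,B,K$. The wall over a dual edge becomes a bigon with vertices $T,B$ and puncture $K$. If the over-arc crosses it, triangulate it by an edge $KT$ and a loop $TT$ enclosing that edge. This gives a triangle $TTB$ and a self-folded triangle $KTT$. If the under-arc crosses it, exchange the roles of $T$ and $B$.

Over a square, the two triangles $KTT$ bound a product tunnel along the overstrand. Collapse this product, identifying the two triangles, and do the same along the understrand. What remains is a tetrahedron $TTBB$.

Over a bigon, the exterior is a product between two walls. Their triangulations differ by two flips,
$$\{TT,KT\}\to\{KB,KT\}\to\{KB,BB\},$$
which give tetrahedra $KTTB$ and $KTBB$.

So the exterior of $K_g$ is triangulated by $n$ tetrahedra $TTBB$, two $KTTB$ and two $KTBB$. There is exactly one edge of each type $TT$, $BB$, $TB$, $KT$, $KB$, because there is one over-arc, one under-arc and one face.

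### 5.3 The hyperbolic structure

We solve the gluing equations with symmetric truncated tetrahedra, as Frigerio, Martelli and Petronio do for another family [16]. Give $TT$ and $BB$ length $\lambda$, and give $TB$ length $\nu$. Put
$$p=\sinh(\lambda/2),\qquad q=\sinh(\nu/2),\qquad s=1+2q^2,$$
and assume $p^2<s$.

Realize $TTBB$ as the truncated tetrahedron whose vertices in $\mathbb R^{3,1}$ are the unit spacelike vectors $(a,\pm b,\pm b,d)$ and $(-a,\pm b,\mp b,d)$, where
$$2a^2=s-p^2,\qquad2b^2=1+p^2,\qquad2d^2=s+p^2 .$$
The face opposite a vertex $(u_1,u_2,u_3,d)$ has normal $(1/u_1,1/u_2,1/u_3,-1/d)$. So the dihedral angles $x$ at $TT$ and $BB$, and $y$ at $TB$, satisfy
$$\tan\frac x2=\frac{p\sqrt{1+p^2}}{\sqrt{s^2-p^4}},\qquad\tan\frac y2=\frac q{\sqrt{1+q^2}}\sqrt{\frac{s-p^2}{s+p^2}} .$$

For the other four tetrahedra, put $K$ at $\infty$. Take as truncation planes the unit hemispheres centred at the vertices of the acute triangle with sides $2\cosh\frac\lambda2$, $2\cosh\frac\nu2$, $2\cosh\frac\nu2$. The face opposite $K$ is the hemisphere orthogonal to these three. Its squared radius is the squared circumradius of the triangle minus one. The acute dihedral angles $x'$ and $y'$ at the edges of length $\lambda$ and $\nu$ therefore satisfy
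$$\sin x'=\eta p,\qquad\sin y'=\eta q,\qquad\eta^2=\frac{2s+1-p^2}{s^2+p^2}.$$

Paired faces are isometric. The horospheres at height one match, so the cusp is complete. Around each of $KT$ and $KB$, every angle of the Euclidean triangle occurs twice, for a total of $2\pi$. The remaining equations are
$$nx+2x'=2\pi,\qquad4ny+8y'=2\pi .\tag{7}$$

The angles extend continuously to the rectangle $0\le p\le1$, $0\le q\le\frac12$. On its sides:

- At $p=0$ the first sum in (7) is zero.
- At $p=1$ we have $x>\pi/2$ and $\eta^2\ge12/13$, so $x'>\pi/4$. The first sum exceeds $2\pi$.
- At $q=0$ the second sum is zero.
- At $q=\frac12$ we have $\tan\frac y2\ge\frac15$ and $\eta^2\ge12/13$, so $y>0.39$ and $y'>0.48$. The second sum exceeds $2\pi$.

By the Poincaré–Miranda theorem, (7) has a solution in the interior. This gives the tg-hyperbolic structure of $K_g$.

### 5.4 The volume

The volume of a truncated tetrahedron is a concave function of its dihedral angles. See [17] for four truncated vertices, and [18] for three truncated vertices and one ideal vertex. Its differential is $-\frac12\sum\ell_e\,d\theta_e$, by Schläfli's formula. We measure edges ending at $K$ to the horosphere at height one, so they have length zero.

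For each of our tetrahedra $\Delta$, let $\Delta(\ell)$ be the tetrahedron of the same type with $\lambda=\nu=\ell$. Concavity gives
$$\operatorname{vol}\Delta\le\operatorname{vol}\Delta(\ell)-\frac\ell2\sum_{e\ \mathrm{compact}}\big(\theta_e-\theta_e(\ell)\big).$$
There are $6n+12$ compact edges before gluing, and their actual angles sum to $6\pi$. Let $\Theta(\ell)$ be the sum of their angles in the comparison tetrahedra. Then
$$\operatorname{vol}K_g\le H(\ell)-3\pi\ell,\qquad H(\ell)=\sum\operatorname{vol}\Delta(\ell)+\frac\ell2\Theta(\ell).$$
By Schläfli's formula, $H'=\Theta/2$.

When $p=q$, the formulas above give $y=x$, $y'=x'$ and
$$\tan\frac x2=\frac p{\sqrt{1+3p^2}}\le\tanh\frac\ell2,\qquad\tan x'=\sqrt3\tanh\frac\ell2 .$$
So every angle in $\Theta(\ell)$ is at most $\ell$. Hence $H(\ell)\le H(0)+\frac32(n+2)\ell^2$.

At $\ell=0$, each $TTBB$ becomes a regular ideal octahedron. Each cusped tetrahedron lies over an equilateral triangle of side two. Subdivide this triangle at the midpoints of its sides. Over the middle triangle lies a regular ideal tetrahedron. Over each corner lies one sixth of the ideal pyramid on a regular hexagon, and that pyramid has volume $3v_3$. So each cusped tetrahedron has volume $\frac52v_3$, and $H(0)=nv_8+10v_3$.

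Taking $\ell=\pi/(n+2)$ gives
$$\operatorname{vol}K_g\le(2g-1)v_8+10v_3-\frac{3\pi^2}{4g+2},$$
which is the upper bound in Theorem B. ∎

## 6. Monotonicity

For $g\ge2$, subtract the upper bound in genus $g$ from the lower bound in genus $g+1$:
$$V_{\min}(g+1)-V_{\min}(g)\ge\Big(\frac{53}{20}v_8+2\sqrt3-3-10v_3\Big)+\frac{\frac32\pi^2-4v_8}{2g+1}.$$
The first term exceeds $9.709+0.464-10.150>0$. The numerator of the second exceeds $14.80-14.66>0$. Together with $V_{\min}(0)<V_{\min}(1)<V_{\min}(2)$ from [1, §5], this completes the proof of Theorem B and of Conjecture 2 of [1]. ∎
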